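\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sparse Dual Certificates and a Short Proof of the Sharp RIP Bound
for Sparse Signals and Low-rank Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Cai and Zhang that
$\ell_1$ minimization recovers every $k$-sparse signal when
$\delta_{tk}^A<\sqrt{(t-1)/t}$, and that nuclear norm minimization recovers
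every matrix of rank at most $r$ when $\delta_{tr}^{\cM}<\sqrt{(t-1)/t}$.
We minimize a penalized quadratic under a cap on the support size. One
restricted isometry estimate shows that the cap is not reached, and the
first-order conditions then provide a dual certificate. The error is never
sorted, split, or written as a convex combination of sparse vectors. The
proof is self-contained and covers all real $t>1$ at once. A separate short
argument gives the error bounds of Cai and Zhang in the noisy case, with
their constants.
\end{abstract}

\section{Introduction}

Sparse signals and low-rank matrices can be reconstructed from few linear
measurements by convex programming, and a basic question is which
measurements allow this. In compressed sensing the data are
\begin{equation}\label{eq:model}
y=A\beta+z,
\end{equation}
with a known matrix $A\in\RR^{n\times p}$, an unknown signal
$\beta\in\RR^p$ and noise $z$. The $\ell_1$ estimator is
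\begin{equation}\label{eq:l1}
\hat\beta\in\argmin_{\gamma\in\RR^p}\{\|\gamma\|_1:\ A\gamma-y\in\cB\},
\end{equation}
where the set $\cB$ reflects the noise level and equals $\{0\}$ when $z=0$.
In affine rank minimization \cite{RFP} the unknown is a matrix
$X\in\RR^{m\times n}$, observed through a linear map
$\cM:\RR^{m\times n}\to\RR^q$ as $b=\cM(X)+z$. It is estimated by
\begin{equation}\label{eq:nuc}
X_*\in\argmin_{Y\in\RR^{m\times n}}\{\|Y\|_*:\ \cM(Y)-b\in\cB\}.
\end{equation}
We may assume $m\le n$. We write $\sigma(Y)\in\RR^m$ for the singular values
of $Y$ in decreasing order, so that $\|Y\|_*=\|\sigma(Y)\|_1$ and
$\|Y\|_F=\|\sigma(Y)\|_2$. A vector is $k$-sparse if it has at most $k$
nonzero entries, and $x_W$ denotes $x$ with the entries outside $W$ replaced
by zero. The letters $k\le p$ and $r\le m$ denote positive integers.

Both estimators are commonly analyzed through the restricted isometry
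property (RIP) \cite{CT,RFP}.

\begin{Definition}
For $s>0$, the constant $\delta_s^A$ is the least $\delta\ge0$ such that
\[
(1-\delta)\|x\|_2^2\le\|Ax\|_2^2\le(1+\delta)\|x\|_2^2
\quad\text{for all $\lceil s\rceil$-sparse $x$.}
\]
The constant $\delta_s^{\cM}$ is the least $\delta\ge0$ such that
\[
(1-\delta)\|Y\|_F^2\le\|\cM(Y)\|_2^2\le(1+\delta)\|Y\|_F^2
\quad\text{for all $Y$ of rank at most $\lceil s\rceil$.}
\]
\end{Definition}
Thus each principal submatrix of the symmetric matrix $A^TA-I$ of order at
most $\lceil s\rceil$ has its eigenvalues in $[-\delta_s^A,\delta_s^A]$.
Equivalently,
\begin{equation}\label{eq:rip}
\|(A^TAx)_W-x\|_2\le\delta_s^A\|x\|_2
\qquad\text{whenever }\supp(x)\subseteq W,\ |W|\le\lceil s\rceil .
\end{equation}

Early sufficient conditions for the recovery of $k$-sparse signals include
$\delta_{2k}^A<\sqrt2-1$ \cite{Candes}, $\delta_{2k}^A<4/\sqrt{41}$
\cite{AS} and $\delta_k^A<1/3$ \cite{CZ13}. Cai and Zhang \cite{CZ}
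obtained $\delta_{tk}^A<\sqrt{(t-1)/t}$ and showed that for $t\ge4/3$ no
larger constant works for all $k$. For $t=2$ the counterexample is due to
Davies and Gribonval \cite{DG}.

The proof in \cite{CZ} splits a null vector into three parts. It writes the
part with the smallest entries as a convex combination of sparse vectors,
using a polytope lemma proved by induction (see also \cite{XX}), and inserts
the result into a quadratic identity with two tuned parameters. The simplest
versions known to us are that of Foucart \cite{Foucart} for $t=2$ and that
of Wang, Zhang and Wang \cite{WZW} for general $t$; see also
\cite[Lemma 17]{LZ}. They shorten the last step by a well-chosen
polarization, but they still need the polytope lemma. So does the extension
to general cones in \cite{TG}. The recent sharp results for the Lasso in
\cite{RYZ} also begin by decomposing the error into a head and a tail.

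In this paper we avoid such decompositions by constructing a dual
certificate. Certificates are a classical route to exact recovery
\cite{Fuchs,CT}. Our observation is that a single minimization produces one
all the way up to the sharp threshold.

\begin{Lemma}[Sparse Dual Certificate]\label{lm:cert}
Suppose $t>1$ and $\delta_{tk}^A<\sqrt{(t-1)/t}$. Let $\beta$ be $k$-sparse
with support $K$. Then there is a vector $x$ with fewer than $tk$ nonzero
entries such that $g=A^TAx$ satisfies
\[
g_i=\sgn(\beta_i)\quad(i\in K),\qquad\qquad |g_i|<1\quad(i\notin K).
\]
\end{Lemma}

The vector $x$ minimizes a Lasso-type objective under a cap on its support.
On the support, the entries of $g$ have magnitude close to $1$, while the
RIP bounds the sum of their squares by $k/(1-\delta^2)$, where
$\delta=\delta_{tk}^A$. The hypothesis says exactly that this number is less
than $tk$. So the cap is not reached, and $x$ is optimal in every coordinate
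direction.

The lemma quickly gives the main theorem of \cite{CZ}. It is stated there as
Theorem 1.1 for $t\ge4/3$, and extended to $t>1$ in a remark.

\begin{Theorem}[Cai and Zhang]\label{th:main}
Let $t>1$ and $\cB=\{0\}$.
\begin{itemize}
\item[\rm(i)] If $\delta_{tk}^A<\sqrt{(t-1)/t}$, then every $k$-sparse
$\beta$ is the unique solution of \eqref{eq:l1} with $y=A\beta$.
\item[\rm(ii)] If $\delta_{tr}^{\cM}<\sqrt{(t-1)/t}$, then every $X$ of rank
at most $r$ is the unique solution of \eqref{eq:nuc} with $b=\cM(X)$.
\end{itemize}
\end{Theorem}

Several ingredients have precedents. Zhang and Huang \cite{ZH} bound the
number of variables selected by the Lasso using its optimality conditions
and sparse eigenvalues, with constants that are not sharp. Certificates
defined by an auxiliary minimization appear in \cite{ZZ}. That a slack rank
or sparsity cap certifies optimality is familiar from low-rank optimization
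\cite{JBAS}, and the capped Lasso is studied as an estimator in \cite{RYZ}.
The passage from (i) to (ii) is that of Oymak, Mohan, Fazel and Hassibi
\cite{OMFH}. What is new, to our knowledge, is the sharp support count
\eqref{eq:count} and the resulting proof of Theorem \ref{th:main}.

Sections \ref{sec:cs} and \ref{sec:arm} state the noisy versions for signals
and for matrices. Section \ref{sec:disc} explains the threshold and compares
the arguments. All proofs are in Section \ref{sec:proofs}, starting with
those of Lemma \ref{lm:cert} and Theorem \ref{th:main}, which use nothing
from Sections \ref{sec:cs}--\ref{sec:disc}.

\section{Compressed Sensing}\label{sec:cs}

We now allow noise and arbitrary signals. Let $\beta_{-\max(k)}$ be $\beta$
with its $k$ entries of largest magnitude replaced by zero. For $t>1$ and
$0\le\delta<\sqrt{(t-1)/t}$, put
\begin{equation}\label{eq:const}
\rho=\delta\sqrt{\frac{t}{t-1}},\qquad
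\kappa=\frac{\rho}{t(1-\rho)}=\frac{\delta}{t(\sqrt{(t-1)/t}-\delta)},\qquad
C=\sqrt2\,\kappa+\sqrt\kappa+1 .
\end{equation}
The following is Theorem 2.1 of \cite{CZ}, with the same constants.

\begin{Theorem}\label{th:noisy}
In model \eqref{eq:model}, suppose $t>1$,
$\delta=\delta_{tk}^A<\sqrt{(t-1)/t}$ and $\eta\ge\varepsilon$.
If $\|z\|_2\le\varepsilon$ and $\cB=\{w:\|w\|_2\le\eta\}$, then
\[
\|\hat\beta-\beta\|_2\le\frac{\sqrt{2(1+\delta)}}{1-\rho}(\varepsilon+\eta)
+C\,\frac{2\|\beta_{-\max(k)}\|_1}{\sqrt k}.
\]
If $\|A^Tz\|_\infty\le\varepsilon$ and $\cB=\{w:\|A^Tw\|_\infty\le\eta\}$,
then the bound holds with $\sqrt{2tk}$ in place of $\sqrt{2(1+\delta)}$.
\end{Theorem}

Both bounds follow from one estimate, which we obtain by applying
\eqref{eq:rip} to a single vector.

\begin{Lemma}\label{lm:noisy}
Suppose $t>1$, $\delta_{tk}^A\le\delta<\sqrt{(t-1)/t}$ and $N\ge0$. Let
$\beta,h\in\RR^p$ satisfy $\|\beta+h\|_1\le\|\beta\|_1$, and assume
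$\langle Ax,Ah\rangle\le N\|x\|_2$ for all $x$ with fewer than $tk$ nonzero
entries. Then
\[
\|h\|_2\le\frac{\sqrt2\,N}{1-\rho}+C\,\frac{2\|\beta_{-\max(k)}\|_1}{\sqrt k}.
\]
\end{Lemma}

\section{Affine Rank Minimization}\label{sec:arm}

The reduction used for Theorem \ref{th:main}(ii) also applies with noise,
and gives Proposition 3.1 of \cite{CZ}. Here $\cM^*$ is the adjoint of $\cM$
and $\|\cdot\|$ is the spectral norm.

\begin{Proposition}\label{pr:noisy}
Let $b=\cM(X)+z$. Suppose $t>1$, $\delta=\delta_{tr}^{\cM}<\sqrt{(t-1)/t}$
and $\eta\ge\varepsilon$. If $\|z\|_2\le\varepsilon$ and
$\cB=\{w:\|w\|_2\le\eta\}$, then
\[
\|X_*-X\|_F\le\frac{\sqrt{2(1+\delta)}}{1-\rho}(\varepsilon+\eta)
+C\,\frac{2\sum_{i>r}\sigma_i(X)}{\sqrt r}.
\]
If $\|\cM^*(z)\|\le\varepsilon$ and $\cB=\{w:\|\cM^*(w)\|\le\eta\}$, then
the bound holds with $\sqrt{2tr}$ in place of $\sqrt{2(1+\delta)}$.
\end{Proposition}

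\section{Discussion}\label{sec:disc}

The proof of Lemma \ref{lm:cert} shows that the threshold compares two
angles. Let $x\ne0$ be supported in a set $W$ of size $tk$, and let
$g=A^TAx$. By \eqref{eq:rip}, the angle between $x$ and $g_W$ has cosine at
least $\sqrt{1-\delta^2}$. This is a form of the Kantorovich inequality.
Now suppose the entries of $g_W$ have equal magnitude and at most $k$ of
them agree in sign with $x$. Up to a factor close to $1$, this is what the
first-order conditions force when the cap is reached. The cosine is then at
most $\sqrt{k/(tk)}$. The two bounds conflict exactly when $1-\delta^2>1/t$,
that is, when $\delta<\sqrt{(t-1)/t}$.

Compared with \cite{CZ,WZW}, the proof of Theorem \ref{th:main} drops the
null space property, the thresholding of the tail, the polytope lemma and
the averaged quadratic identity. In their place it uses the existence of a
minimizer, first-order conditions in one variable, and the chain
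\eqref{eq:count}. Non-integer $tk$ needs no separate treatment.

Lemma \ref{lm:noisy} is closer to \cite{CZ}. It keeps their thresholding
step and arrives at their final quadratic inequality. Between the two, the
polytope lemma and the identity are replaced by the one-line bound
\eqref{eq:tail} on a linear functional over the polytope, followed by the
Cauchy--Schwarz inequality.

We have nothing to add to the counterexamples in \cite{CZ,DG} that show
sharpness for $t\ge4/3$. For $t<4/3$ the sharp bound is $t/(4-t)$, as
conjectured in \cite{CZ} and proved by Zhang and Li \cite{ZL}. Our argument
does not give that separate result.

\section{Proofs}\label{sec:proofs}

We begin with the certificate and the main theorem, and then treat the
noisy case.

\medskip\noindent
{\bf Proof of Lemma \ref{lm:cert}.}
Write $\delta=\delta_{tk}^A$ and $a=\sgn(\beta)$, with $\sgn(0)=0$. The
hypothesis reads $t(1-\delta^2)>1$, so we can fix $\lambda\in(0,1)$ with
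$\lambda^2t(1-\delta^2)>1$. Let $x$ minimize
\[
F(x)=\tfrac12\|Ax\|_2^2-\langle a,x\rangle+\lambda\|x_{K^c}\|_1
\qquad\text{subject to}\qquad |K\cup\supp(x)|\le\lceil tk\rceil .
\]
A minimizer exists, since the feasible set is closed and contains $0$, and
on it $F(x)\ge\frac{1-\delta}{2}\|x\|_2^2-\sqrt k\|x\|_2$.

Put $W=K\cup\supp(x)$ and $g=A^TAx$. A coordinate $i\in W$ can be varied
without leaving the feasible set, and $F$ is differentiable in that
coordinate at $x$. Hence
\begin{equation}\label{eq:stat}
g_i=a_i\quad(i\in K),\qquad\qquad
g_i=-\lambda\sgn(x_i)\quad(i\in W\setminus K).
\end{equation}
In particular $|g_i|\ge\lambda$ on $W$, and
$\langle g,x\rangle\le\langle a,x\rangle\le\sqrt k\|x\|_2$. By
\eqref{eq:rip} we have $\|g_W-x\|_2^2\le\delta^2\|x\|_2^2$. Expanding this
square, and then maximizing a quadratic in $\|x\|_2$, we get
\begin{equation}\label{eq:count}
\lambda^2|W|\ \le\ \|g_W\|_2^2\ \le\ 2\sqrt k\|x\|_2-(1-\delta^2)\|x\|_2^2
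\ \le\ \frac{k}{1-\delta^2}\ <\ \lambda^2tk .
\end{equation}
So $|W|<tk$, and there is room for one more coordinate. If $i\notin W$ and
$e_i$ is the $i$th unit vector, then $x+\tau e_i$ is feasible for all
$\tau\in\RR$, and
\[
0\le F(x+\tau e_i)-F(x)=\tau g_i+\lambda|\tau|+\tfrac12\tau^2\|Ae_i\|_2^2 .
\]
Dividing by $|\tau|$ and letting $\tau\to0$ from both sides gives
$|g_i|\le\lambda<1$. Together with \eqref{eq:stat}, this proves the lemma.
\quad$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{th:main}.}
(i) Suppose $A\gamma=A\beta$ and $\|\gamma\|_1\le\|\beta\|_1$. With
$g=A^TAx$ from Lemma \ref{lm:cert},
\[
\|\gamma\|_1\le\|\beta\|_1=\langle g,\beta\rangle=\langle g,\gamma\rangle
\le\sum_i|g_i|\,|\gamma_i| .
\]
Since $|g_i|=1$ on $K$ and $|g_i|<1$ off $K$, the vector $\gamma$ vanishes
off $K$. Thus $\gamma-\beta$ is a $k$-sparse null vector of $A$, and it is
zero because $\delta_{tk}^A<1$.

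(ii) We follow \cite{OMFH} and use Mirsky's inequality \cite{Mirsky},
\begin{equation}\label{eq:mirsky}
\|\sigma(B)-\sigma(B')\|_1\le\|B-B'\|_*\qquad(B,B'\in\RR^{m\times n}),
\end{equation}
whose standard proof is recalled below. Let $\|Y\|_*\le\|X\|_*$. Take a
singular value decomposition $X-Y=\sum_{i=1}^md_iu_iv_i^T$ with
$d=\sigma(X-Y)$, and define $A\in\RR^{q\times m}$ by
\[
Ax=\cM\Big(\sum_{i=1}^mx_iu_iv_i^T\Big).
\]
The matrix in parentheses has rank $|\supp(x)|$ and Frobenius norm
$\|x\|_2$. This fact and \eqref{eq:mirsky} give
\begin{equation}\label{eq:transfer}
\delta_{tr}^A\le\delta_{tr}^{\cM},\qquad Ad=\cM(X-Y),\qquad
\|\sigma(X)-d\|_1\le\|Y\|_*\le\|\sigma(X)\|_1 .
\end{equation}
If $\cM(Y)=\cM(X)$, then $Ad=0$. Part (i), applied to the $r$-sparse vector
$\sigma(X)$, gives $d=0$. Hence $Y=X$. \quad$\square$

\medskip\noindent
{\bf Proof of \eqref{eq:mirsky}.}
Let $G,G'$ be symmetric, and let $\mu_i(\cdot)$ denote the $i$th largest
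eigenvalue. Write $G-G'=D_+-D_-$ with $D_\pm$ positive semidefinite and
$\tr D_++\tr D_-=\|G-G'\|_*$. Put $E=G+D_-=G'+D_+$. By the min-max
principle, $\mu_i(E)\ge\max\{\mu_i(G),\mu_i(G')\}$, so
\[
\sum_i|\mu_i(G)-\mu_i(G')|\le\sum_i\big(2\mu_i(E)-\mu_i(G)-\mu_i(G')\big)
=\|G-G'\|_* .
\]
Apply this to $G=\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$,
whose eigenvalues are $\pm\sigma_i(B)$ and $n-m$ zeros, and to the matrix
$G'$ formed likewise from $B'$. The result is \eqref{eq:mirsky} with both
sides doubled. \quad$\square$

\medskip
Theorem \ref{th:main} is now fully proved. The remaining proofs concern
only the noisy case.

\medskip\noindent
{\bf Proof of Lemma \ref{lm:noisy}.}
Put $s=\lceil tk\rceil>k$ and $P=2\|\beta_{-\max(k)}\|_1/\sqrt k$. Let $J$
and $K$ index the $k$ entries of largest magnitude of $\beta$ and of $h$,
respectively. From
\[
\|\beta\|_1\ge\|\beta+h\|_1\ge
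\|\beta_J\|_1-\|h_J\|_1+\|h_{J^c}\|_1-\|\beta_{J^c}\|_1
\]
we obtain
\begin{equation}\label{eq:cone}
\|h_{K^c}\|_1\le\|h_{J^c}\|_1\le\|h_J\|_1+\sqrt k\,P\le\sqrt k\,(\|h_K\|_2+P).
\end{equation}
Let $\theta=\|h_{K^c}\|_1/(s-k)$ and $S=K\cup\{i:|h_i|>\theta\}$. Each index
in $S\setminus K$ contributes more than $\theta$ to
$\|h_{K^c}\|_1=(s-k)\theta$. Therefore
\[
|S|\le s-1<tk,\qquad \|h_{S^c}\|_\infty\le\theta,\qquad
\|h_{S^c}\|_1\le(s-|S|)\theta .
\]
Set $x=h_S$, $R=\|x\|_2$ and $w=x-A^TAx$. Let $T\subseteq S^c$ index the
$s-|S|$ largest values of $|w_i|$ outside $S$, or let $T=S^c$ if there are
fewer indices than that. In either case $\|h_{S^c}\|_1\le|T|\theta$. Let
$\tau$ be the largest $|w_i|$ outside $S\cup T$, or $0$ if there is none.
Then
\begin{equation}\label{eq:tail}
\langle w,h_{S^c}\rangle\le\tau\|h_{S^c}\|_1+\theta\sum_{i\in T}(|w_i|-\tau)
\le\theta\|w_T\|_1 .
\end{equation}
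By the Cauchy--Schwarz inequality and \eqref{eq:rip},
\[
\langle w,h\rangle\le\langle w_S,x\rangle+\theta\|w_T\|_1
\le\|w_{S\cup T}\|_2\sqrt{R^2+|T|\theta^2}\le\delta R\sqrt{R^2+|T|\theta^2}.
\]
By \eqref{eq:cone}, $|T|\theta^2\le\|h_{K^c}\|_1^2/(s-k)\le(R+P)^2/(t-1)$.
Since $R^2=\langle x,h\rangle=\langle w,h\rangle+\langle Ax,Ah\rangle$, it
follows that
\[
R^2\le\rho R\sqrt{R^2+\frac{2RP+P^2}{t}}+NR
\le\rho\Big(R^2+\frac{2RP+P^2}{2t}\Big)+NR .
\]
This says $R^2\le\big(\frac{N}{1-\rho}+\kappa P\big)R+\frac\kappa2P^2$, and
so
\begin{equation}\label{eq:R}
R\le\frac{N}{1-\rho}+\big(\kappa+\sqrt{\kappa/2}\big)P .
\end{equation}
Finally, $\|h_{K^c}\|_\infty\le\|h_K\|_2/\sqrt k\le R/\sqrt k$. Together
with \eqref{eq:cone} this gives
\[
\|h\|_2^2\le\|h_K\|_2^2+\|h_{K^c}\|_\infty\|h_{K^c}\|_1
\le R^2+R(R+P)\le(\sqrt2R+P)^2 .
\]
The lemma now follows from \eqref{eq:R}. \quad$\square$

\medskip\noindent
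{\bf Proof of Theorem \ref{th:noisy}.}
Let $h=\hat\beta-\beta$. Since $\beta$ is feasible,
$\|\beta+h\|_1\le\|\beta\|_1$. In the first case
$\|Ah\|_2\le\varepsilon+\eta$, so Lemma \ref{lm:noisy} applies with
$N=\sqrt{1+\delta}\,(\varepsilon+\eta)$. In the second case
$\|A^TAh\|_\infty\le\varepsilon+\eta$. Then
$\langle Ax,Ah\rangle\le(\varepsilon+\eta)\|x\|_1$, and the lemma applies
with $N=\sqrt{tk}\,(\varepsilon+\eta)$. \quad$\square$

\medskip\noindent
{\bf Proof of Proposition \ref{pr:noisy}.}
Since $X$ is feasible, $\|X_*\|_*\le\|X\|_*$. Construct $A$ and $d$ from
$Y=X_*$ as in the proof of Theorem \ref{th:main}(ii). The relations
\eqref{eq:transfer} hold whatever the rank of $X$. Put $\beta=\sigma(X)$ and
$h=-d$, so that $\|\beta+h\|_1\le\|\beta\|_1$, $\|h\|_2=\|X_*-X\|_F$ and
$Ah=\cM(X_*-X)$. In the first case $\|Ah\|_2\le\varepsilon+\eta$. In the
second case
\[
|(A^TAh)_i|=\big|u_i^T\cM^*\big(\cM(X_*-X)\big)v_i\big|\le\varepsilon+\eta
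\quad\text{for all } i .
\]
Now apply Lemma \ref{lm:noisy} with $k=r$, choosing $N$ as in the preceding
proof. \quad$\square$

\end{document}
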